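# Planar Gadgets Leading to a Complexity Trichotomy for All Boolean Constraints at Degree Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be any finite set of functions of Boolean variables with algebraic complex values. The functions may have any arities and need not be symmetric. We classify the counting constraint satisfaction problem over $\mathcal F$ in which every variable occurs exactly three times. According to explicit conditions on $\mathcal F$, the problem is in FP, or is #P-hard but in FP on planar incidence graphs, or is #P-hard on planar incidence graphs. Every problem of the second kind reduces to the Fisher–Kasteleyn–Temperley (FKT) algorithm. The case of one binary function is the theorem of Cai, Kowalczyk and Williams. For sets of unary and binary functions we also prove the trichotomy at every degree $k\ge3$.

The main tool is a Transport Lemma, which uses anti-gadgets to carry a unary function across an edge of a plane graph. No step needs computer algebra.

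## 1 Introduction

A spin system on a 3-regular directed graph is a counting constraint satisfaction problem (#CSP) with one binary constraint, in which each variable occurs three times. Cai, Kowalczyk and Williams [1] determined its complexity for every complex edge function, on general graphs and on planar graphs. We keep their condition on the variables and remove every condition on the constraints.

Two obstacles arise. If all arities are multiples of three, no gadget has exactly one dangling edge. Unary functions then come only in groups, and in the plane the members of a group cannot be sent wherever they are needed. Moreover, the usual way to lift the degree restriction is to take three parallel copies of a constraint, and at arity three this already produces $K_{3,3}$. We overcome the first obstacle with anti-gadgets, and the second with crossovers and a planar double cover of $K_{3,3}$.

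The theorem of [1] has been extended to one edge function on $k$-regular graphs, with real weights [2] and then complex weights [3]. At degree three, one symmetric ternary constraint was classified for nonnegative [4], rational [5] and complex weights [6], and on planar graphs for rational weights [7]. Theorems 5.1 and 5.2 below cover all of these problems.

On general graphs, the existence of a dichotomy also follows from Zhou's theorem for all finite domains [8], since a bipartite Holant problem can be encoded on a doubled domain. That theorem does not classify planar inputs. Our main contribution is the planar classification. We derive the explicit criterion for general graphs as well, because the planar proof needs it.

## 2 Notation and Background

A *signature* is a function $\{0,1\}^n\to\overline{\mathbb Q}$ with $n\ge1$. Zero signatures are discarded from $\mathcal F$.

An input of $\operatorname{Holant}(\mathcal F\mid{=_k})$ is a bipartite multigraph. Vertices on one side (*generators*) carry members of $\mathcal F$, with the incident edges assigned to the arguments in any order. Vertices on the other side (*recognizers*) carry the equality $=_k$. The output is the sum, over all 0-1 edge assignments, of the product of the vertex values. In $\operatorname{Pl-Holant}(\mathcal F\mid{=_k})$ the graph must be planar. The order of arguments remains arbitrary, as the edge directions are in [1].

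A symmetric signature is listed by Hamming weight. We write $W=[0,1,0,0]$ and $\neq_2\,=[0,1,0]$, and call $\delta_0=[1,0]$ and $\delta_1=[0,1]$ the *pins*. To *close* dangling edges is to attach a recognizer to them. A signature is *degenerate* if it is a tensor product of unaries, possibly zero. A *link of type $(p,q)$* is a generator whose support consists of a string with $p$ zeros and $q$ ones and its complement. The entrywise product is $\circ$, and $(T_\tau f)(x)=\tau^{|x|}f(x)$.

We use three standard classes.

- $\mathscr P$ consists of products of unary functions, binary equalities and binary disequalities.
- $\mathscr A$ consists of the functions $\lambda\chi\, i^{Q}$, where $\chi$ indicates an affine subspace over $\mathbb F_2$ and $Q$ is an integer quadratic polynomial with even cross terms.
- $\widehat{\mathscr M}$ consists of the Hadamard transforms of matchgate signatures.

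Supports in $\mathscr P\cup\mathscr A$ are affine, and supports in $\widehat{\mathscr M}$ are closed under complement. A signature with at most two support strings lies in $\mathscr P$. For $\lambda\ne0$, the signature $[1,0,\lambda]$ lies in $\mathscr A$ iff $\lambda^4=1$, and in $\widehat{\mathscr M}$ iff $\lambda^2=1$. Every $T_\tau$ preserves $\mathscr P$, while $T_i$ preserves $\mathscr A$ and $T_{-1}$ preserves $\widehat{\mathscr M}$.

**Theorem 2.1** ([9, 10]). #CSP$(\mathcal G)$ is in FP if $\mathcal G\subseteq\mathscr P$ or $\mathcal G\subseteq\mathscr A$, and is #P-hard otherwise. On plane instances, with arguments read in cyclic order, the same holds with the additional tractable case $\mathcal G\subseteq\widehat{\mathscr M}$.

In particular, a binary function with exactly three support strings makes planar #CSP #P-hard.

**Theorem 2.2** ([11]). Counting Eulerian orientations of planar 4-regular graphs is #P-hard.

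An *EO signature* has arity $2m$ and is supported on weight $m$. It is *descending* (respectively *ascending*) if, for all support strings $a,b,c$, the string $a\oplus b\oplus c$ is in the support or has weight below (respectively above) $m$. It lies in $\mathrm{EO}^{\mathscr C}$ if, for every pairing of its variables, its product with the disequalities on the pairs lies in $\mathscr C$.

**Theorem 2.3** ([12, 13]). Let $\mathcal G$ be a finite set of EO signatures. Then $\operatorname{Holant}(\mathcal G\mid{\neq_2})$ is in FP if the members of $\mathcal G$ are all descending or all ascending, and in addition $\mathcal G\subseteq\mathrm{EO}^{\mathscr P}$ or $\mathcal G\subseteq\mathrm{EO}^{\mathscr A}$. Otherwise it is #P-hard.

## 3 Anti-Gadgets and Crossovers

Fix $k\geq 3$, and let $\Pi$ be either $\operatorname{Pl-Holant}(\mathcal F\mid{=_k})$ or $\operatorname{Holant}(\mathcal F\mid{=_k})$.

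All gadgets are plane, with their dangling edges (*legs*) cyclically ordered on the outer face. A leg has type $+$ if it leaves a generator and type $-$ if it leaves a recognizer. Edges join opposite types. A *matrix on $m$ wires* has $m$ left legs and $m$ right legs of the opposite types, so that copies can be put in series. The *crossover* is the signature of two wires that cross.

The *base set* consists of all orderings of members of $\mathcal F$, the recognizer $=_k$, and, if $\Pi$ is the unrestricted problem, the crossover. By Zorn's lemma, extend it to a maximal set $\mathcal S$ of typed signatures with two properties:

- $\mathcal S$ is closed under mirror images;
- evaluating plane grids over any finite subset of $\mathcal S$ reduces to $\Pi$ by a polynomial-time Turing reduction.

Members of $\mathcal S$ are *available*. By maximality, gadgets over available signatures are available, and so are scalar multiples.

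An available signature is *permutable* if every ordering of its legs is available. This is automatic with at most three legs. Attaching a gadget to some legs of a permutable signature preserves permutability, provided that at most one leg of the attached gadget stays dangling.

**Lemma 3.1.** Suppose that gadgets over a finite available set, constructible in time polynomial in $j$, realize $s_j$ for $j\ge1$.

(a) If each entry of $s_j$ has the form $\sum_\lambda p_\lambda(j)\lambda^j$, with polynomials $p_\lambda$ and $\lambda\ne0$, then $s_j$ is available for every integer $j$.

(b) If $s_j$ is a known nonzero multiple of $s+t_js'$ with distinct $t_j$, then $s$ and $s'$ are available.

*Proof.* Take a grid with $n$ occurrences of the desired signature or its mirror image, and substitute $s_j$ for all of them. In (a), the value is an exponential polynomial in $j$ with polynomially many known nonzero bases and degree $O(n)$. It therefore satisfies a known linear recurrence of polynomial order, which we run backwards. In (b), the normalized value is a polynomial of degree at most $n$ in $t_j$. We interpolate its coefficients of degree $0$ and $n$. ∎

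We use four consequences. The first is the anti-gadget of [1].

1. The inverse of an available invertible matrix is available.
2. If an invertible binary generator $B$ and an invertible binary recognizer $D$ are available, so is the generator $D^{-1}=(BD)^{-1}B$.
3. An available invertible one-wire matrix of infinite order modulo scalars yields one of rank one. Apply (b) to its Jordan form.
4. If no one-wire matrix of rank one is available, the nonzero one-wire gadgets over a finite available set form a finite group modulo scalars. Indeed, a torsion linear group over a number field is finite, by Schur's theorem.

**Lemma 3.2.** Let $g(x,x';y,y')$ be permutable, with $x,x'$ of type $+$ and $y,y'$ of type $-$, and supported on $x+x'=y+y'$. Suppose that at least two of
$$A=g(00;00)g(11;11),\qquad B=g(01;01)g(10;10),\qquad C=g(01;10)g(10;01)$$
are nonzero. Suppose also that $=_3$ is available in both types, or that both pins are. Then the crossover is available or $\Pi$ is #P-hard.

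*Proof.* Each of the three ways to divide the legs into two pairs gives a two-wire matrix. Up to sign, the determinants are $A(B-C)$, $B(A-C)$ and $C(A-B)$. If one such matrix $M$ is invertible, let $M'$ be $M$ with its right legs exchanged. Then $M^{-1}M'$ is the crossover.

Otherwise $A=B=C\ne0$. In this case there are nonzero $a,p,q,t$ with
$$g=a\,p^xq^{x'}t^{\,y-x}\,[x+x'=y+y'].$$
Use the cyclic order $x,x',y',y$. Given the pins, we obtain $\operatorname{diag}(1,p)$, $\operatorname{diag}(1,q)$ and $\operatorname{diag}(1,qt)$, and these remove the weights.

Given instead $=_3$ in both types, we have equality on two $+$ and two $-$ legs in any order. Hence the diagonal two-wire matrices $d_1=g(x,x';x,x')$ and $d_2=g(x,x';x',x)$ are available. Applying $d_1^{-1}$ to $(x,x')$ and $d_1d_2^{-1}$ to $(x,y)$ removes the weights.

Now take a plane 4-regular graph, and orient each closed walk that goes straight through every vertex. Each vertex has two adjacent outgoing edges, so the unweighted signature fits there. It accepts an assignment exactly when reversing the edges of value 1 leaves that vertex balanced. Theorem 2.2 applies. ∎

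## 4 Transport Techniques

A unary generator $u\ne0$ is *free* if $u^{\otimes d}$ is available for some $d\ge1$. Write $\langle u_1,\dots,u_k\rangle$ for the value of $=_k$ on unaries. Call $u$ a *root* if $\langle u,\dots,u\rangle=0$. Roots have no zero entry. The idea of extracting unaries from a rank-one matrix is due to Fan and Cai [4].

**Lemma 4.1.** If a one-wire matrix of rank one is available, or a nonzero generator $u^{\otimes a}\otimes v^{\otimes b}$ is, then some unary is free.

*Proof.* Let the matrix be $u\otimes\varphi$, with $\varphi$ on the $-$ leg. Choose a basis with $\varphi(e_0)=0$ and $\varphi(e_1)=1$. Expand some $f\in\mathcal F$ in this basis, and take a term with the largest number $w$ of factors $e_1$. Attaching the matrix to those $w$ legs gives a nonzero multiple of $u^{\otimes w}\otimes e_0^{\otimes(n-w)}$.

So consider $u^{\otimes a}\otimes v^{\otimes b}$, where we may assume that $1\le a\le b$ and that $u,v$ are independent. A row of $m$ copies gives $u^{\otimes ma}\otimes v^{\otimes mb}$. If one of $u,v$ is not a root, take $m=k$ and close all of its legs by copies of $=_k$. If both are roots, then $\langle u,\dots,u,v\rangle\ne0$. Take $m=k-1$ and close $a$ nested groups of this form. This leaves $(k-1)b-a>0$ copies of $v$. ∎

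A *stock* $U$ is either a single free unary or the set $\{\delta_0,\delta_1\}$. In the second case we require that both pins be free and that some available signature let a wire fed with $\delta_0$ cross a wire fed with $\delta_1$. Fix $d$ such that the *sources* $u^{\otimes d}$, $u\in U$, are available. An *outer gadget* is built from available signatures and from *leaves* labeled by members of $U$, with all leaves on its outer face.

**Lemma 4.2 (Transport Lemma).**

(a) If an outer gadget realizes a generator $v^{\otimes m}\ne0$, with no leaves between its $m$ consecutive legs, then $v$ is free.

(b) Suppose that two outer gadgets realize the same invertible one-wire matrix $M$. Suppose that they differ only in that $e$ leaves labeled $u$ are moved from above the wire to below it, where $\gcd(e,d)=1$. Then $u$ is available.

*Proof.* (a) Put $d$ copies in a row, with legs upward and leaves downward. Sort the leaves by label and feed them from sources.

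(b) Assume $d>1$. Put $d$ gadgets in series, $j$ of them of the second kind. For $j=0$, all leaves can be fed from sources on their own side. So $M^d$ and $M^{-d}$ are available.

Now take $je\equiv1\pmod d$. Feed all leaves except one lower $u$-leaf, which becomes a dangling input. One upper source is left with a spare leg. After composing with $M^{-d}$ we have a *carrier*: when $u$ is fed in below, it acts as the identity on the wire and delivers $u$ above.

Take a plane grid with $N$ occurrences of $u$. We may assume $d\mid N$, by the padding argument of Lin and Wang [14]. For each residue modulo $d$, fix a grid of nonzero value having that residue, and add $d-1$ disjoint copies of it to the input. If no such grid exists, the answer is zero.

Add $N/d$ sources and draw wires from them to the $N$ places where $u$ is needed, with polynomially many crossings and no self-crossings. At each crossing install a carrier that carries the wire drawn later. Evaluating the wires from last to first shows that the value is unchanged. ∎

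**Lemma 4.3.** Suppose that a free unary $u$ has no zero entry, and that an outer gadget over $\{u\}$ realizes an invertible binary generator $B$. If $\Pi$ is not #P-hard, then one of the following holds:

- $\mathcal F\subseteq\mathscr P$;
- $T_\tau\mathcal F\subseteq\mathscr A$ for some $\tau$ with $\tau^{4k}=1$;
- $\Pi$ is the planar problem, and all orderings of members of $T_\tau\mathcal F$ lie in $\widehat{\mathscr M}$ for some $\tau$ with $\tau^{2k}=1$.

*Proof.* Write $u=(1,t)$. Attaching $k-2$ leaves to $=_k$ gives the recognizer $D=\operatorname{diag}(1,t^{k-2})$, and each leaf may lie on either side. The Transport Lemma, applied to $BD$, makes $u$ available. Hence the generator $D^{-1}$ is available.

Join $a$ copies of $=_k$ in a cycle through copies of $D^{-1}$, and attach $u$ to all but $n$ of the remaining legs. The result is $[1,0,\dots,0,t^{-n}]$, and any $n\geq1$ is attainable. Put $\tau=1/t$. Apply $T_\tau$ to generators and its inverse to recognizers. All these recognizers become equalities, and $D^{-1}$ becomes $[1,0,\tau^k]$. So #CSP$(T_\tau\mathcal F\cup\{[1,0,\tau^k]\})$ reduces to $\Pi$, in its planar version if $\Pi$ is planar. Apply Theorem 2.1. ∎

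## 5 Main Result

For $\omega^3=1$, put $e_0=(1,-\omega)$ and $e_1=(1,\omega)$. Expand a signature of arity $n$ as $f=\sum_s f^\omega(s)\,e_{s_1}\otimes\dots\otimes e_{s_n}$. We call $\mathcal F$ *light* if, for some $\omega$, every $f^\omega$ with $f\in\mathcal F$ vanishes on strings of weight above $n/3$. The *core* $f^\circ$ is then the part of $f^\omega$ of weight exactly $n/3$. For a nonzero core, let $f^+=f^\circ\otimes\delta_1^{\otimes n/3}$, which is an EO signature.

**Theorem 5.1.** Let $\mathcal F$ be any finite set of signatures. Then $\operatorname{Holant}(\mathcal F\mid{=_3})$ is in FP in the following cases, and is #P-hard otherwise.

(1) *Product type:* $\mathcal F\subseteq\mathscr P$.

(2) *Affine after a holographic transformation:* $T_\omega\mathcal F\subseteq\mathscr A$ for some $\omega$ with $\omega^3=1$.

(3) *Light, with tractable Eulerian cores:* $\mathcal F$ is light, every $f^+$ is descending, and the $f^+$ all lie in $\mathrm{EO}^{\mathscr P}$ or all lie in $\mathrm{EO}^{\mathscr A}$.

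The problem $\operatorname{Pl-Holant}(\mathcal F\mid{=_3})$ is in FP in these cases and in the next two, and is #P-hard otherwise.

(4) *Matchgates after a holographic transformation:* for some $\omega$ with $\omega^3=1$, all orderings of members of $T_\omega\mathcal F$ lie in $\widehat{\mathscr M}$.

(5) *Light, with matching cores:* $\mathcal F$ is light, and in each core any two support strings are at Hamming distance at most two.

**Theorem 5.2.** Let $k\ge3$, and let $\mathcal F$ be a finite set of signatures of arity at most two. Then $\operatorname{Holant}(\mathcal F\mid{=_k})$ is in FP if $\mathcal F\subseteq\mathscr P$ or if $T_\tau\mathcal F\subseteq\mathscr A$ for some $\tau$ with $\tau^{4k}=1$. Otherwise it is #P-hard. On planar graphs the same holds with one further tractable case, namely $T_\tau\mathcal F\subseteq\widehat{\mathscr M}$ with $\tau^{2k}=1$.

*Proof of tractability.* Applying $T_\tau$ to the generators turns $=_k$ into $[1,0,\dots,0,\tau^{-k}]$. Hence Theorem 2.1 covers cases (1), (2), (4) and the tractable cases of Theorem 5.2.

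For light sets we extend a counting argument from [5]. In the basis $e_0,e_1$, the recognizer is $2[0,1,0,1]$. The recognizers force at least a third of the edges to have value 1, and the generators allow at most a third. So the value is $2^{|E|/3}$ times that of the same graph in $\operatorname{Holant}(\mathcal F^\circ\mid W)$.

In case (3), put $W^+=[0,0,1,0]\otimes\delta_0$. This signature is descending, is not ascending, and lies in $\mathrm{EO}^{\mathscr P}\cap\mathrm{EO}^{\mathscr A}$. Replace each $f^\circ$ by $f^+$ and each $W$ by $W^+$, and put $\neq_2$ on every edge. There are $|E|/3$ new legs of each kind, and we pair them through $\neq_2$. Theorem 2.3 applies. This padding is from [12].

In case (5), delete the constant coordinates of a core. Its support, if it has more than one string, then consists of the unit vectors or of their complements. The first kind is a vertex with weighted edges in a perfect matching problem. The second is such a vertex with its edges subdivided. The pins are the arity-one cases, and $W$ is of the first kind. So the FKT algorithm applies. ∎

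*Proof of hardness in Theorem 5.1.* Suppose that $\Pi$ is not #P-hard and that $\mathcal F\not\subseteq\mathscr P$.

- If $\mathcal F$ is light, Appendix A gives (3) or, for planar $\Pi$, (5).
- If $\mathcal F$ is not light and some free unary has no zero entry, Lemmas 6.2 and 4.3 give (2) or, for planar $\Pi$, (4). Here we write $\tau=\omega i^j$ or $\tau=\pm\omega$.
- If $\mathcal F$ is not light and there is no such unary, Lemma 6.3 or 6.4 makes the generator $=_3$ available. Lemmas 7.2 and 7.3 then give (2). ∎

The hardness part of Theorem 5.2 is proved in Appendix B.

## 6 Transport in Action

In this section and the next, $k=3$.

**Lemma 6.1.** Let $h\ne0$ be supported on strings with $w\ge1$ ones and $z\ge3$ zeros. Then closing some three legs of $h$ by $W$ gives a nonzero signature.

*Proof.* Fix $w-1$ ones of a support string. The $z+1\ge4$ positions for the last one give values that are not all zero. Some three of these values have a nonzero sum. ∎

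**Lemma 6.2.** Suppose that $\mathcal F$ is not light, that $\mathcal F\not\subseteq\mathscr P$, and that some free unary has no zero entry. Then the hypothesis of Lemma 4.3 holds.

*Proof.* Choose such a unary $u=(1,t)$, taking a root if some root is free. Let $\mathcal U$ and $\mathcal R$ be the sets of nonzero unary generators and recognizers realized by outer gadgets over $\{u\}$, up to scalars. Nonzero entrywise products of two members of $\mathcal U$ lie in $\mathcal R$.

A *minor* is obtained from one member of $\mathcal F$ by closing legs in three ways: singly by members of $\mathcal R$, in pairs by $\langle u',\cdot,\cdot\rangle$ with $u'\in\mathcal U$, or in triples by $=_3$. By permutability, each minor has an outer gadget with consecutive legs. Assume that no minor is an invertible binary. Let $h$ be a nondegenerate minor of least arity $n$, so that $n\ge3$.

*Step 1: $|\mathcal R|=1$.* Otherwise take two members of $\mathcal R$. They act as pins in the dual basis $e_0,e_1$, and every pinning of $h$ is degenerate.

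We claim that in this basis the support of $h$ is two complementary strings. Relabel coordinates so that $h(0^n)=1$, and let $h_j$ be the value at the $j$th unit vector. Pinning to 0 shows that $h=\bigotimes_j(1,h_j)+c\,(0,1)^{\otimes n}$, where $c\neq0$. Since $n-1\ge2$, pinning leg $j$ to 1 gives a degenerate signature only if $h_j=0$. This proves the claim.

Pinning all legs but one shows that $e_0,e_1\in\mathcal U$. A third member of $\mathcal R$ would be nonzero on both $e_0$ and $e_1$, and would give a smaller nondegenerate minor. So $|\mathcal R|=2$.

The set $\mathcal U$ contains no standard pin. For example, if $\delta_0\in\mathcal U$, then $\mathcal R=\{u\circ u,\delta_0\}$. The dual basis then contains $\delta_1$, which gives a third member of $\mathcal R$. Next, if $(1,t')\in\mathcal U$ with $t'\ne t$, then two of $t^2,tt',t'^2$ agree, so $t'=-t$. Hence $\mathcal U=\{e_0,e_1\}=\{(1,\pm t)\}$.

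Choose $u'=(1,\pm t)$ with $1\pm t^3\ne0$. Use it to close two legs of $h$ that are equal on the support. Both terms survive. We get a smaller nondegenerate minor if $n\ge4$, and a third member of $\mathcal U$ if $n=3$. Both are impossible.

Thus $\mathcal R=\{v\}$ with $v=u\circ u$, and so $\mathcal U=\{u\}$.

*Step 2: $u$ is a root.* Suppose not. Take $e_0=u$ and $e_1\in\ker v$. In this basis $=_3$ is $[a,0,b,c]$, and $ab\ne0$ because $\langle u,\cdot,\cdot\rangle$ is invertible.

Take a support string of $h$ of least positive weight $m$, and close the legs at its zeros by $v$. This gives $\alpha e_0^{\otimes m}+\beta e_1^{\otimes m}$ with $\beta\ne0$. Closing pairs reduces $m$ to 1 or 2. The value $m=1$ contradicts $\mathcal U=\{u\}$. For $m=2$ we must have $\alpha=0$. Then $e_1$ is free, so by the choice of $u$ it is not a root. Joining the two legs to $=_3$ gives $e_1\circ e_1\in\mathcal R$. Unlike $v$, this recognizer is nonzero on $e_1$, a contradiction.

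*Step 3.* Write $u=(1,-\omega)$ and use the basis of Section 5. Up to scalars, $v$ pins to 1 and $\langle u,\cdot,\cdot\rangle$ is $\neq_2$. For a minor, let $(w,z)$ count the ones and zeros in its heaviest support strings. Since $\mathcal F$ is not light, some member has $2w>z$.

While $z\ge3$, apply Lemma 6.1 to the heaviest part. Closing those three legs by $=_3$ changes $(w,z)$ to $(w-1,z-2)$ and preserves $2w>z$. Once $z\le 2$, pin ones of a heaviest string to reach $(1,0)$, $(1,1)$ or $(2,2)$. From $(2,2)$, closing a suitable pair gives $(1,1)$, because three numbers that are not all zero have a nonzero pairwise sum.

In case $(1,0)$ we have a new member of $\mathcal U$. In case $(1,1)$ the binary minor is singular, so it is $u\otimes u'$ with $u'$ independent of $u$. Attach $=_3$ to both legs of one copy and to the $u$-leg of a second copy. Since $\langle u,u,u'\rangle\ne0$, we get $u'\in\mathcal U$. Both cases are contradictions. ∎

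**Lemma 6.3.** If no unary is free, then the generator $=_3$ is available.

*Proof.* We first find a nonzero generator of arity at most three. Suppose that there is none, and take a nonzero permutable generator $h$ of least arity $n\ge4$. Closing any three legs gives zero, so $h(000z)=-h(111z)$ in every ordering.

Let $n\ge5$. A string of length $n-2$ has two equal bits. We have $h(01\,00z)=-h(11\,11z)=h(10\,00z)$, and likewise with 0 and 1 exchanged. So $h$ is symmetric, and $h_{w+3}=-h_w$. Hence $h=\sum_{j=0}^2c_jr_j^{\otimes n}$, where $r_j=(1,-\zeta^j)$ and $\zeta=e^{2\pi i/3}$. At least two $c_j$ are nonzero, since no unary is free.

Join two copies of $h$ by a row of recognizers. Let $a$ of them have two edges to the first copy and one to the second, and let $b$ have the reverse. If $p$ and $q$ legs remain, the result is
$$\sum_{j\ne l}c_jc_l\,(1-\zeta^{l-j})^a(1-\zeta^{j-l})^b\;r_j^{\otimes p}\otimes r_l^{\otimes q}.$$

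- For $n\equiv0\pmod3$, take $(p,q)=(2,1)$. The sum is nonzero, because the three $r_j^{\otimes2}$ are independent and any two $r_l$ are independent.
- For $n\equiv1$, take $(p,q)=(1,1)$ and $a=b$. The sum is nonzero, because the three symmetric products $r_jr_l$ with $j<l$ are independent.
- For $n\equiv2$, take $(p,q)=(2,2)$. The sum is nonzero and symmetric in its first two legs.

So we are left with a nonzero quaternary $h$ that is permutable or symmetric in its first two legs. In both cases each of its values of weight two equals $h(0011)$ in some available ordering. Closing any three legs gives zero, so $h$ takes constant values $a,b,-a,-b$ at weights $0,1,3,4$. The plane gadget
$$B(x,x')=\sum_{s,t}h(x,s,t,t)\,h'(x',t,s,s)$$
must vanish for every rotation $h'$ of $h$. Compute $B(0,0)$ and $B(1,1)$ with $h'=h$, and $B(0,1)$ with $h'$ the half-turn of $h$. Every value $\alpha$ of weight two then satisfies
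$$a^2=-b\alpha,\qquad b^2=a\alpha,\qquad \alpha^2=-ab.$$
Thus $h=0$ or $h=a(1,b/a)^{\otimes4}$, a contradiction.

A nonzero unary or degenerate binary generator would give a free unary. Three copies of an invertible binary around $=_3$ give a nonzero ternary. So a ternary generator $g\ne0$ is available.

By Lemma 4.1, the nonzero one-wire gadgets over $g$ and $=_3$ form a finite group modulo scalars. Let $G\subset\mathrm{SL}_2$ be its preimage. Let $M_j$ be the matrix obtained by joining the two legs of $g$ other than leg $j$ to one $=_3$. Every entry of $g$ occurs in some $M_j$, and every $M_j$ has trace $g(000)+g(111)$.

Apply elements of $G$ to the three legs of $g$ so as to maximize the modulus of this trace. If $M_j=\lambda V$ with $V\in G$, then applying $V^{-1}$ to leg $j$ makes the trace $2\lambda$. So the maximum is positive. At the maximum, every $M_j$ is therefore nonzero, and the corresponding $V$ has $|\operatorname{tr}V|\ge2$. As $V$ has finite order, $V=\pm I$. All three $M_j$ are scalar, so $g$ is a multiple of $=_3$. ∎

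**Lemma 6.4.** Suppose that some unary is free and that every free unary is a multiple of a pin. Let $f\in\mathcal F$ have at least three support strings. Then the generator $=_3$ is available. Moreover:

(a) if $\delta_b$ is the only free pin, then it is available and $f(b^n)\ne0$;

(b) if both pins are free, then $\delta_b$ is available whenever two support strings of $f$ have value $b$ at a common coordinate.

*Proof.* Let $U$ be the set of free pins. By closing triples, we may take $d=3$. Joining two legs of $\delta_b^{\otimes3}$ to $=_3$ gives the one-wire projection onto the value $b$.

We check that $U$ is a stock when both pins are free. Write a product of generator pins as a cyclic word. Available words can be inserted into one another, and $000$ and $111$ can be inserted or deleted. Projecting $f$ onto a nonconstant support string gives all orderings of a word $0^p1^q$ with $p,q\ge1$.

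- If $3\mid p$ and $3\mid q$, then $0\,1\,0^{p-1}1^{q-1}$ reduces to $010011$.
- If, say, $3\nmid p$, then $0^{2p}1^{2q}$ is available too. Insert it and $0^p1^q$ at suitable places in a word of ones, and reduce to $0^p\,1\,0^{2p}\,11$. This reduces to $010011$ or its mirror image.

In $010011$, join each doubled letter to $=_3$. This is the required crossing.

Outer gadgets can pin a leg to any value in $U$, using two leaves. If only $\delta_0$ is free, pin the zeros of a lightest support string. Unless that string is $0^n$, Lemma 4.2(a) makes $\delta_1$ free. So $f(0^n)\neq0$, and the case of $\delta_1$ is symmetric.

Let $\delta_b$ be a pin claimed to be available. In (a), take $b^n$ and a nearest other support string. In (b), take a nearest pair among the pairs sharing the value $b$ somewhere. Pin all coordinates on which the two strings agree. This gives a link, and at least one leg has been pinned to $b$.

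Close triples of equal legs. Up to symmetry, the type becomes $(1,0)$, $(2,0)$, $(3,0)$, $(2,1)$, $(2,2)$ or $(1,1)$. Type $(1,0)$ would be a free unary with no zero entry. Type $(2,0)$ gives type $(1,0)$: join both legs of one copy and one leg of another to $=_3$. So neither occurs. The other types give invertible one-wire outer gadgets as follows.

- For $(3,0)$ and $(2,1)$, join two equal legs to $=_3$.
- For $(1,1)$, put two copies in parallel between two recognizers, with their leaves outside. Put a third copy in series.
- For $(2,2)$, join each equal pair to $=_3$. Use the resulting recognizer to close two complementary legs of a second copy. This gives type $(1,1)$.

In each case the wire passes through a copy of $f$ that borders both sides. Moving one pinned leg of this copy moves two leaves. The Transport Lemma makes $\delta_b$ available.

Every pin used in the link is now available, so the link is available. Type $(1,1)$ gives $(3,0)$ by placing three copies around $=_3$. Type $(2,1)$ gives $(3,0)$ by applying its antidiagonal one-wire matrix to the odd leg. For type $(3,0)$, the inverse of its diagonal one-wire matrix removes the weights. ∎

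## 7 Crossovers in Action

Throughout this section, $\Pi$ is not #P-hard, the generator $=_3$ is available, and every free unary has a zero entry.

The *charge* of a set of legs is the sum of their types in $\mathbb Z_3$. The set is *neutral* if its charge is zero. Attaching $=_3$ exchanges one leg for two of the opposite type, and conversely. So equality is available on every neutral cyclic sequence of legs. This gives two operations on a nonempty set $K$ of legs of a permutable signature.

- To *identify* $K$ is to attach an equality, so that $K$ becomes one variable carried by a block of legs of the same charge. If the charge is nonzero, the block can be a single leg. If it is zero, the block can be empty, and the variable is then *summed out*.
- To *split* a neutral $K$ is to keep one of its legs and identify the others into a single leg of the opposite type. This preserves permutability. It does not force the two legs to be equal.

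Functions of one or two variables can be multiplied in the plane, and the charges add. Let $\mathcal N$ be the set of available functions all of whose variables are neutral. Planar #CSP over any finite subset of $\mathcal N$ reduces to $\Pi$. We also have:

$(*)$ An available function of one variable with no zero value is neutral.

Otherwise it or its square would be a unary generator.

A *flip* is an available function of two variables that has support $\{01,10\}$ and is not neutral. By $(*)$, both of its variables have nonzero charge. With a flip and its square we can negate any leg, at the cost of nonzero weights and perhaps a change of type. If there is no flip, every available link has $p\equiv q\equiv0\pmod 3$.

**Lemma 7.1 (Prism Lemma).** Suppose that $g$ is permutable, with exactly three support strings and no constant leg. Then two legs of $g$ are complementary on the support, and no permutable link has $p$ and $q$ both positive multiples of 3.

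*Proof.* Let $X_j$, for $j\in\mathbb Z_3$, indicate the $j$th support string. Each leg equals some $X_j$ or its negation.

First suppose that all three indices occur. Take variables $y_j$ and copies $g_j$ of $g$ for $j\in\mathbb Z_6$. Apply $g_j$ to $y_{j-1},y_j,y_{j+1}$, with $y_l$ in the role of $X_{l\bmod3}$. The incidence graph is the hexagonal prism. Each $y_j$ receives three identical bundles of legs, so each literal has total charge zero there.

If no two legs of $g$ are complementary, one equality at each $y_j$ suffices. Suppose instead that a link as in the statement exists. Split both of its classes of equal legs and interleave the four legs. This lets two wires with complementary values cross, with nonzero weights. We can then sort the wires at $y_j$ and use one equality for each literal.

The constraints are $y_{j-1}+y_j+y_{j+1}=1$. They have exactly three solutions, all of period three, and each has nonzero weight. Expose $y_0$ and $y_2$, which lie on a common face, by neutral blocks. We get a binary member of $\mathcal N$ with three support strings. By Theorem 2.1, $\Pi$ is #P-hard, a contradiction.

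If only two indices occur, use three parallel copies of $g$ in place of the prism. ∎

**Lemma 7.2.** If $\mathcal F\not\subseteq\mathscr P$, then the crossover is available.

*Proof.* Some $f\in\mathcal F$ has at least three support strings.

*Case 1: $\delta_0$ is available, and some permutable $g$ has at least three support strings, including the zero string.* By Lemma 6.4(a) and the symmetry between 0 and 1, this covers the situation in which exactly one pin is free.

The ones of any support string form a neutral set: pin its zeros, identify its ones, and use $(*)$. Take two nonzero support strings and pin their common zeros. The other legs fall into three classes, with patterns $10$, $01$, $11$ and charges $c,c,-c$.

If $c\ne0$, identify each class into one leg. By neutrality the support is exactly $\{000,101,011\}$. This contradicts the Prism Lemma.

So $c=0$, and identifying the nonempty classes gives a member of $\mathcal N$. Since $\delta_0\in\mathcal N\setminus\widehat{\mathscr M}$, Theorem 2.1 shows that its support is a linear space. If the dimension is three, pin one class to 0. Now two classes are independent and determine the third, if it is present. Return to $g$, split those two classes, and sum out the third. The result has $A,B\ne0$ in Lemma 3.2, and neutrality gives the support condition of that lemma.

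*Case 2: both pins are free.* By Lemma 6.4(b), any pinning of $f$ that leaves at least two strings is available. In particular some pin is available. If there is a flip, then both pins are available, and negating legs of $f$ brings us to Case 1. So assume there is no flip.

Pin legs of $f$ for as long as at least three strings remain. In the resulting $g$, each value of each leg occurs in at most two strings. Hence $g$ has three or four support strings.

Suppose that it has three. By the Prism Lemma, some $X_j$ occurs together with its negation. Choose another index $l$ that occurs, and pin its legs according to $X_l=0$. This gives a permutable link with $p,q>0$. Both are multiples of 3, contrary to the Prism Lemma.

So $g$ has four support strings, and each leg divides them evenly. Label them by $\mathbb F_2^2$, with nonzero linear forms $\ell_1,\ell_2,\ell_3$. Let $p_j$ legs equal $\ell_j$, and let $q_j$ legs equal its negation. At least two of the forms occur.

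If $\ell_3$ occurs, pinning its legs according to $\ell_3=0$ gives a link of type $(p_1+p_2,q_1+q_2)$. The same holds for the other indices. All these sums vanish modulo 3, and therefore so does every $p_j$ and $q_j$. Split two nonempty classes belonging to different forms, and sum out the other classes. Lemma 3.2 applies.

*Case 3: no unary is free.* By Lemma 4.1, every nonzero available one-wire matrix has eigenvalues of equal nonzero modulus.

Let $h\ne0$ be an available function of two variables. Lemma 3.1(a), applied to the powers $h^{3j}$, puts the indicator of its support in $\mathcal N$. Summing out either variable gives a diagonal one-wire matrix. So the support has equal row counts and equal column counts. It is $\{00,11\}$, $\{01,10\}$ or full.

If the support is full, then $h$ is neutral. To see this, identify its two variables and use $(*)$: the two charges sum to zero. If they were nonzero, $h$ would be a one-wire matrix. Dividing by its diagonal part, which is available, gives $\left[\begin{smallmatrix}1&b\\c&1\end{smallmatrix}\right]$ with $bc\ne0$. The entrywise square is again a one-wire matrix. The eigenvalues of these two matrices are $1\pm\sqrt{bc}$ and $1\pm bc$. So $\sqrt{bc}$ and $bc$ would both be purely imaginary, which is impossible.

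If there is a flip, first negate legs so that $f(0^n)\ne0$. For any nonconstant support string, identify its zeros and identify its ones. The resulting function has full support or support $\{01,10\}$. It is full if a constant string lies in the support of $f$, and otherwise there is no flip. So it is always neutral. Hence the support of $f$ is closed under complement, and the zeros and the ones of every support string form neutral sets. If $f(0^n)=0$, we also have a weighted disequality in $\mathcal N$.

Choose support strings $s,s'$ that are neither equal nor complementary, with $s=0^n$ if possible. The classes $K_{ab}=\{j:s_j=a,\ s'_j=b\}$ have charges $c,-c,-c,c$ for $ab=00,01,10,11$.

If $c\ne0$, identify each class into one leg. If $c=0$, treat each of the pairs $\{K_{00},K_{11}\}$ and $\{K_{01},K_{10}\}$ as follows. Split a nonempty class of the pair. If the other class is also nonempty, then $f(0^n)=0$. Identify that class, tie it to one of the two new legs by the neutral disequality, and sum it out.

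Either way we obtain a permutable signature with two legs of each type. The strings $s,s'$ and their complements give two nonzero products among $A,B,C$. Neutrality gives the support condition, and Lemma 3.2 applies. ∎

**Lemma 7.3.** If the crossover is available, then $\mathcal F$ is in case (1) or (2).

*Proof.* Both pins are available, by the argument of Dyer, Goldberg and Jerrum [15]. Pad as in Lemma 4.2, so that each recognizer pin occurs a multiple of three times. Replace all copies of $\delta_0$ by one neutral variable and all copies of $\delta_1$ by another. This gives a function $Z$, and we want $Z(0,1)$. Summing with and without identifying the two variables yields $Z(0,1)+Z(1,0)$. If these two terms agree for all grids, we are done. Otherwise, multiplying by a fixed grid for which they differ gives a second independent equation.

By Theorem 2.1, $\mathcal N\subseteq\mathscr P$ or $\mathcal N\subseteq\mathscr A$. Each $f\in\mathcal F$ has $f^3\in\mathcal N$, so its support is a coset $s+C$ of a linear code.

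Let $\Lambda\le\mathbb Z_3^2$ consist of $(0,0)$ and the charge pairs of flips. It is trivial, or it is generated by $(1,1)$ or by $(1,-1)$. Group the nonconstant coordinates of $f$ by the linear form $\ell$ that they define on $C$. Let $\lambda_\ell\in\mathbb Z_3^2$ count the zeros and the ones of $s$ in the group of $\ell$.

For a codeword of minimal support, pinning the other coordinates according to $s$ gives a link. Its type lies in $\Lambda$. Every codeword is a disjoint union of minimal ones, so
$$\sum_\ell\lambda_\ell\bigl(1-(-1)^{\ell(c)}\bigr)\in\Lambda\qquad\text{for all }c\in C.$$
Multiply by one character and sum over $c$. Since $|C|$ is a unit modulo 3, each $\lambda_\ell$ lies in $\Lambda$.

Pin the constant legs of $f$ and identify each class of equal legs. If $\Lambda$ is trivial, the result is in $\mathcal N$, and we are done. Otherwise fix a flip $\varphi$ with charges $(1,\pm1)$, and put $\rho=\varphi(1,0)/\varphi(0,1)$. Multiplying each group with $\lambda_\ell\ne0$ by $\varphi$ or $\varphi^2$ gives a member of $\mathcal N$. So $f$ is a product of a member of $\mathcal N$, equalities, pins, and powers of the unary $(1,\rho)$. If $\mathcal N\subseteq\mathscr P$, then $\mathcal F\subseteq\mathscr P$.

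Suppose that $\mathcal N\subseteq\mathscr A$. For charges $(1,1)$, the neutral function $\varphi(x,y)^2\varphi(y,x)$ shows that $\rho^4=1$, so $\mathcal F\subseteq\mathscr A$. For charges $(1,-1)$, the neutral function $\varphi^3$ shows that $\rho^{12}=1$. Applying $T_\omega$ on $+$ legs and its inverse on $-$ legs fixes $\mathcal N$ and multiplies $\rho$ by $\omega^2$. Choose $\omega$ so that the new ratio is a power of $i$. Then $T_\omega\mathcal F\subseteq\mathscr A$. ∎

## 8 The Trichotomy and Previous Work

A light binary signature is degenerate. So for one binary signature only cases (1), (2) and (4) matter, and they give the list in [1]. The planar tractable family $[3a+b,-a-b,-a+b,3a-b]$ of [5, 7] belongs to case (5). Cai and Fan [7] dispose of unused unaries by a matching theorem for plane cubic graphs. The Transport Lemma does this locally and at every arity.

It matters that planarity is a property of the incidence graph alone. The analogue of Theorem 5.1 fails (unless FP = #P) if arguments must follow the cyclic order of the embedding. Let $f$ indicate the nine rotations of $001010101$. Its support is neither affine nor closed under complement, and $f^\omega(1^9)\ne0$ for each $\omega$. So $f$ lies in none of the five cases, in any ordering.

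However, every cyclically ordered plane instance over $f$ has value zero. A connected instance with $m$ constraints has $9m$ edges and $5m+2$ faces. In a satisfying assignment, the value changes at $8m$ corners of constraints. A face with $r$ constraint corners contains at most $2(r-1)$ changes. This allows only $8m-4$ changes in total.

We do not classify constraints of arbitrary arity at degrees $k\ge4$. For $k\ge5$ a different kind of algorithm is known to enter: perfect matchings of $k$-uniform hypergraphs with planar incidence graphs can be counted in polynomial time without matchgates [16].

## References

[1] J.-Y. Cai, M. Kowalczyk, T. Williams. Gadgets and anti-gadgets leading to a complexity dichotomy. arXiv:1108.3383.

[2] J.-Y. Cai, Z. Fu, K. Girstmair, M. Kowalczyk. A complexity trichotomy for $k$-regular asymmetric spin systems using number theory. ITCS 2018.

[3] P. Yang, Y. Huang, Z. Fu. A complexity trichotomy for $k$-regular asymmetric spin systems with complex edge functions. Theoret. Comput. Sci., 2024.

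[4] A. Z. Fan, J.-Y. Cai. Dichotomy result on 3-regular bipartite non-negative functions. arXiv:2011.09110.

[5] J.-Y. Cai, A. Z. Fan, Y. Liu. Bipartite 3-regular counting problems with mixed signs. arXiv:2110.01173.

[6] Y. Liu. A dichotomy for cubic bipartite Holant problems with complex algebraic weights. arXiv:2609.33473.

[7] J.-Y. Cai, A. Z. Fan. Planar 3-way edge perfect matching leads to a Holant dichotomy. arXiv:2303.16705.

[8] Y. Zhou. A dichotomy for complex-valued Holant problems on every finite domain. arXiv:2612.25884.

[9] J.-Y. Cai, P. Lu, M. Xia. The complexity of complex weighted Boolean #CSP. J. Comput. Syst. Sci., 2014.

[10] J.-Y. Cai, Z. Fu. Holographic algorithm with matchgates is universal for planar #CSP over Boolean domain. arXiv:1603.07046.

[11] H. Guo, T. Williams. The complexity of planar Boolean #CSP with complex weights. arXiv:1212.2284.

[12] B. Meng, J. Wang, M. Xia. The $\mathrm{FP}^{\mathrm{NP}}$ versus #P dichotomy for #EO. arXiv:2502.02012.

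[13] J. Guan, S. Shao, K. Shi. An LP algorithm for counting Eulerian orientations through the lens of quasi-polymorphism. arXiv:2607.27961.

[14] J. Lin, H. Wang. The complexity of Boolean Holant problems with nonnegative weights. SIAM J. Comput., 2018.

[15] M. Dyer, L. A. Goldberg, M. Jerrum. The complexity of weighted Boolean #CSP. SIAM J. Comput., 2009.

[16] J.-Y. Cai, Z. Fu, H. Guo, T. Williams. A Holant dichotomy: is the FKT algorithm universal? arXiv:1505.02993.

## Appendix A: Hardness for Light Sets

Let $\mathcal F$ be light. By Section 5, we may take the cores and the recognizer $W$ as the base set in place of $\mathcal F$ and $=_3$. Section 3 applies unchanged. Assume that $\Pi$ is not #P-hard and that case (3) fails.

As in [12], we study triples of strings. Call three distinct support strings $a,b,c$ of a constant-weight signature a *heavy triple* if $|a\oplus b\oplus c|\ge|a|$. Some core has a heavy triple. Otherwise every $f^+$ is descending and each of its restrictions to a pairing has at most two strings, which gives case (3).

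**Lemma A.1.** The set $\mathcal S$ can be chosen to contain $\delta_0$, $\delta_1$ and $\neq_2$ in both types.

*Proof.* Repeated use of Lemma 6.1 reduces a core to a nonzero ternary generator with values $\alpha,\beta,\gamma$ on the unit vectors. Joining its last two legs to $W$ gives $\operatorname{diag}(\beta+\gamma,\alpha)$. If $\alpha+\beta+\gamma=0$, order the legs so that $\alpha\ne0$ and use this matrix to change the sign of $\alpha$. So we may assume that the sum is nonzero. The identity
$$|\alpha+\beta|^2+|\beta+\gamma|^2+|\alpha+\gamma|^2=|\alpha|^2+|\beta|^2+|\gamma|^2+|\alpha+\beta+\gamma|^2$$
shows that $|\beta+\gamma|>|\alpha|$ in some ordering. By Lemma 3.1(b), $P=\operatorname{diag}(1,0)$ is available.

Call a leg that splits off as a tensor factor $\delta_0$ an *outlet* if it has type $+$, and an *inlet* if it has type $-$. Each pin is available up to extra inlets or outlets. For $\delta_0$, use $P$. For $\delta_1$, apply $P$ to two suitable legs of the ternary generator or of $W$. Joining an outlet to an inlet contributes a factor 1.

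The cores, $W$ and $P$ all satisfy $\sum_+(3x-1)=\sum_-(3x-1)$ on their supports, where the sums run over the legs of each type. So does every gadget built from them.

Using these imperfect pins, we get the recognizer $\neq_2$ from $W$, with one inlet. Pin a core to two nearest support strings, and close complementary pairs by $\neq_2$ until a link of type $(1,1)$ remains. In series with one more recognizer $\neq_2$, this is an invertible diagonal matrix $M$.

Place all inlets and outlets of this gadget above the wire. By the conservation law they are equal in number, so they can be joined without crossings. Thus $M$ and $M^{-1}$ are available. Now move the inlet of the last recognizer below the wire, join the rest, and compose with $M^{-1}$. We obtain the identity on the wire, with an inlet below and an outlet above. This gadget moves an outlet across an edge.

Take a plane grid over the base set and the pins, and substitute the imperfect pins. If the numbers of inlets and outlets differ, its value is zero. Otherwise move outlets until the numbers agree in every face, and join them there. So the pins can be added to the base set before $\mathcal S$ is chosen. The recognizer $\neq_2$ and a link of type $(1,1)$ are then available. Hence so is the generator $\neq_2$. ∎

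All $f^+$ and $W^+$ are now available as generators. If the crossover were available, Theorem 2.3 would make $\Pi$ #P-hard, because $W^+$ is not ascending. So there is no crossover, and $\Pi$ is the planar problem. We assume that case (5) fails too, and derive a contradiction.

We use the following observation. No available generator has legs $x,\bar x,y,\bar y$, in this cyclic order, and exactly three support strings. Indeed, such a generator simulates planar #CSP for a binary function with three support strings. Around each variable, join the second leg of each occurrence to the first leg of the next through $\neq_2$.

**Lemma A.2.**

(a) A permutable link of type $(2,2)$ and a generator with support $\{100,010,001\}$ are not both available.

(b) If a permutable quaternary generator of constant weight two has two complementary support strings, then it is a link.

*Proof.* (a) Negating two equal legs of the link by $\neq_2$ gives a weighted equality on two $+$ and two $-$ legs. Join the ternary generator to $W$ by three edges, and insert this equality into the two outer edges. After negating the two dangling $-$ legs, we have a generator excluded by the observation.

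(b) By Lemma 3.2 there is only one complementary pair, so there are at most two further strings. With one further string, the support is $\{1100,0011,0110\}$ up to order. This is excluded by the observation.

With two further strings, these share a 1 at some leg $j$ and a 0 at some leg $l$. The legs $j$ and $l$ are equal on the complementary pair. Pinning leg $j$ to 1 gives a generator with support $\{100,010,001\}$. Pinning one of its legs to 0 and composing with $\neq_2$ gives the ratio of the other two weights as a diagonal matrix. So its weights can be made equal. Joining two of its legs to $W$ then gives $\operatorname{diag}(2,1)$.

On the quaternary generator, apply $\operatorname{diag}(1,2^m)$ to leg $j$ and $\operatorname{diag}(2^m,1)$ to leg $l$. This multiplies the complementary pair by $2^m$ and the other two strings by $4^m$. Lemma 3.1(b) yields a permutable link of type $(2,2)$, contrary to (a). ∎

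*A permutable link of type $(2,2)$ is available.* Since (5) fails, some permutable constant-weight generator has two support strings at distance at least four. Take one of least arity $2p$. By pinning, any two such strings are complementary. Call them $s$ and $\bar s$.

Suppose that $p\ge3$, and close by $\neq_2$ two legs on which $s$ differs. Exchanging those two bits in $s$ or in $\bar s$ cannot give a support string, since it would be at distance $2p-2\ge4$ from the other one. So nothing cancels, and the arity was not least. Hence $p=2$, and Lemma A.2(b) gives the link.

*There is no heavy triple.* Take a permutable constant-weight generator $g$ of least arity that has a heavy triple $a,b,c$. By pinning, no leg is constant on the triple. Put a leg in class $j$ if the $j$th string differs there from the other two. Let that string have $p_j$ ones and $q_j$ zeros in class $j$. Equality of the three weights means that $d=p_j-q_j$ is independent of $j$. Moreover $|a\oplus b\oplus c|=|a|+2d$, so $d\ge0$.

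If a class contained three legs with values $x,x,\bar x$ on the triple, we could attach the link to them through $\neq_2$, leaving one leg $x$. This would preserve the heavy triple and lower the arity. So either $d\ge1$ and every $q_j=0$, or $d=0$ and each nonempty class is one complementary pair. This leaves four possibilities.

- **$d=1$.** Then $g$ has support $\{100,010,001\}$, contrary to Lemma A.2(a).

- **$d\ge2$.** Regarded as sets, $a,b,c$ partition the legs. Suppose that $a'=a-\{j\}+\{l\}$ is in the support, with $j\in a$ and $l\notin a$. Then $a',b,c$ is a heavy triple that is constant on leg $j$, contrary to minimality. The same holds for $b$ and $c$. So closing one leg of each class by $W$ causes no cancellation. It leaves a smaller heavy triple, a contradiction.

- **$d=0$, with three nonempty classes.** Write the triple as $100,010,001$, with one bit for each complementary pair. If $101$ were in the support, then $100,101,001$ would be a heavy triple with a constant leg. The strings $011$ and $000$ are excluded in the same way. So closing the third pair by $\neq_2$ causes no cancellation, and again leaves a smaller heavy triple.

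- **$d=0$, with two nonempty classes.** Then $g$ is quaternary, and its support contains a complementary pair and a third string. This contradicts Lemma A.2(b).

But some core has a heavy triple. This contradiction completes the proof of Theorem 5.1. ∎

## Appendix B: Hardness in Theorem 5.2

Suppose that $\Pi$ is not #P-hard and that $\mathcal F\not\subseteq\mathscr P$. Then $\mathcal F$ contains an invertible $f=\left[\begin{smallmatrix}w&x\\y&z\end{smallmatrix}\right]$ with at most one zero entry.

Suppose first that some unary is free. If it is $\delta_b$, then by Lemma 4.2(a) row $b$ and column $b$ of $f$ are free. One of them has no zero entry, unless $f(b,b)=0$. In that case $\delta_{1-b}$ is free, and we repeat the argument. So some free unary has no zero entry, and Lemma 4.3 with $B=f$ finishes the proof.

Now suppose that no unary is free. Attach $\lfloor(k-1)/2\rfloor$ copies of $f$ to $=_k$ as loops. If $k$ is odd or $wz=0$, the result is a nonzero tensor power of a unary recognizer, and attaching $f$ to its legs gives a free unary. So $k$ is even, and the result is an invertible diagonal recognizer $D$.

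The generator $D^{-1}$ is available. After a diagonal holographic transformation, both $D$ and $D^{-1}$ become $=_2$, so types no longer matter. The recognizer becomes $[1,0,\dots,0,\nu]$ with $\nu\neq0$. Loops give $\operatorname{diag}(1,\nu)$, and with its inverse we obtain $=_4$.

By Lemma 4.1, the nonzero binary gadgets over these signatures form a group $G$ that is finite modulo scalars. It contains the transformed $\mathcal F$. It is closed under transposition and, by means of $=_4$, under nonzero entrywise products of three members.

Let $M\in G$ be neither diagonal nor antidiagonal. Its diagonal part $M\circ I\circ I$ lies in $G$. Dividing by it gives $\left[\begin{smallmatrix}1&b\\c&1\end{smallmatrix}\right]\in G$. Here $bc\ne0$, since a nontrivial unipotent matrix has infinite order. The odd entrywise powers show that $bc$ is a root of unity. The eigenvalues $1\pm\sqrt{bc}$ have equal modulus, so $bc=-1$. Thus $M$ is a diagonal member of $G$ times
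$$M_b=\begin{bmatrix}1&b\\-1/b&1\end{bmatrix}\in G.$$

Fix one such $b$, which exists because of $f$. If $M_{b'}\in G$, put $t=b/b'$. In $M_bM_{b'}$, the diagonal entries have product $-(1-t)^2/t$, and the off-diagonal entries have product $-(1+t)^2/t$. By the previous paragraph, one of these products vanishes or their sum does. Hence $t^4=1$.

We apply this three times.

- The transpose of $M_b$ is $M_{-1/b}$, so $b^8=1$.
- Conjugating $M_b$ by $\operatorname{diag}(1,s)\in G$ gives $M_{b/s}$, so $s^4=1$. In particular $\nu^4=1$.
- Conjugating $M_b$ by $\left[\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right]\in G$ gives $M_{-1/(bs)}$, so again $s^4=1$.

It follows that $T_bG\subseteq\mathscr A$. Under $T_b$ the last entry of the recognizer becomes $\nu b^{-k}$, which is a power of $i$ because $k$ is even. The composite transformation $T_\tau$ therefore satisfies $\tau^{4k}=1$ and $T_\tau\mathcal F\subseteq\mathscr A$. ∎
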